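# How to Lift Shifted Matchings to Find Dense Equilibria in Temporal Network Creation Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many networks are built by selfish participants and have links that work only at scheduled times. The temporal network creation game of Bilò et al. (IJCAI 2023) models this: $n$ agents buy incident edges of a temporal clique in order to reach each other along temporal paths. The Price of Anarchy of this game was known to lie between $\Omega(\log n)$ and $\mathcal O(\sqrt n)$, and it was conjectured to be close to the lower bound. We disprove the conjecture and show that it is $\Theta(\sqrt n)$. More generally, with $k$ terminals and lifetime $L$, it is $\Theta(\min\{\sqrt k,L\})$.

Our equilibria are lifts of the shifted matching graphs that Angrick et al. introduced to study spanners of temporal cliques. We also adapt their product graphs and pivot-edges to the variant in which agents may buy non-incident edges. There, the known bounds were $\Omega(\sqrt n)$ and $\mathcal O(n)$. We show that the Price of Anarchy is at least $n^{1-o(1)}$ and at most $o(n)$.

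## 1 Introduction

In airline networks, supply chains and meeting schedules, a connection can be used only at a fixed time. Such networks are described by *temporal graphs* [16], in which edges carry time labels and paths must traverse the labels in non-decreasing order. These networks also often lack a central designer. Each participant pays for the connections it needs, and one would like to know how much this wastes.

Bilò, Cohen, Friedrich, Gawendowicz, Klodt, Lenzner, and Skretas [8] formalized this question. In their *temporal network creation game*, the agents are the vertices of a temporal clique. Each agent buys as few incident edges as possible, subject to reaching all other agents. Every equilibrium is therefore a *temporal spanner*, that is, a subgraph in which all vertices reach each other. The *Price of Anarchy* (PoA) is the worst ratio between the size of an equilibrium and the size of a smallest spanner. The authors proved that it lies between $\Omega(\log n)$ and $\mathcal O(\sqrt n)$.

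In a second paper [9], the same authors consider agents who need to reach only $k$ *terminals*. They obtain the bounds $\Omega(\log k)$ and $\mathcal O(\sqrt k)$, and they conjecture that the truth is much closer to the lower bound. They also introduce a *global* variant of the original *local* game, in which agents may buy any edge. For its Nash equilibria they prove the bounds $\Omega(\sqrt k)$ and $\mathcal O(k)$. To our knowledge, neither gap has been narrowed since.

In this paper, we close the first gap and reduce the second to a subpolynomial factor.

### 1.1 Our Contribution

In the first part of the paper, we prove that the PoA of the local game is
$$\Theta\big(\min\{\sqrt k,\,L\}\big)$$
for every number $n$ of agents, every number $k\le n$ of terminals, and every bound $L$ on the lifetime (Theorem 4.1). In particular, it is $\Theta(\sqrt n)$ in the original game, which refutes the conjecture of [9]. Our contribution is the lower bound; the matching upper bounds are from [8, 9].

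The starting point is the *shifted matching graph* of Angrick et al. [3]. In this graph, the set that a vertex has reached grows by only one position per time step, which made it an obstacle to their sparsification method. We use this slow growth to keep the edges of an agent from substituting for one another. We replace every vertex by a bag of vertices and join the bags by suitably rotated matchings. Temporal paths then correspond to subset sums, and each edge is the only way for its owner to reach some vertex.

In the second part, we show that the PoA of the global game is at least $k\cdot e^{-\mathcal O(\log^{2/3}k)}$ (Theorem 5.1). For this we iterate the lexicographic time order of the *product graphs* of [3]. Hence global edge-buying can be polynomially worse than local edge-buying, which was left open in [9]. Finally, we use the *pivot-edges* of [3] to show that for $k=n$ the PoA is $o(n)$ (Theorem 6.1). This separates Nash equilibria from greedy equilibria, whose PoA in the global game is $\Theta(n)$ [9].

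### 1.2 Detailed Discussion of Related Work

Kempe, Kleinberg, and Kumar [16] showed that a hypercube labeled by dimension is a spanner from which no edge can be removed. Axiotis and Fotakis [4] found such spanners with $\Theta(n^2)$ edges. In temporal cliques, small spanners always exist. Casteigts, Peters, and Schoeters [11] proved the bound $\mathcal O(n\log n)$, Angrick et al. [3] obtained linear bounds for several classes, and Baligács [5] recently proved the bound $7n$ in general. Spanners with three-hop paths are studied in [6]. These works concern the social optimum and give no bounds on equilibria.

The closest works are [8] and [9]. The logarithmic lower bound of [8] uses the hypercube. We borrow from these papers the device of giving all unused edges a late label, and our Lemma 3.5 is a variant of the graph product in [9]. Other temporal network creation games, in which agents choose labels [13] or pay for distances [10], have different equilibria.

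Some of our tools are classical. Bipartite communication schedules whose rounds are translations of a group go back to Knödel [17]. Progression-free sets [7] were used for induced matchings by Ruzsa and Szemerédi [18], and related constructions force unique paths in static graphs [1, 2, 14]. Using the same inner vertices in consecutive phases for different pairs appears in [4]. The counting in Section 6 follows the regularity proof of the Ruzsa–Szemerédi theorem.

## 2 Preliminaries

Let $[n]=\{1,\dots,n\}$. A *temporal graph* $G=(V,E,\lambda)$ is a simple undirected graph with one integer label $\lambda(e)$ on each edge. Its *lifetime* is the number of distinct labels. A walk is *temporal* if its labels are non-decreasing. Every temporal walk contains a temporal path with the same endpoints. A vertex $s$ *reaches* $x$ if there is a temporal path from $s$ to $x$, and $G$ is *temporally connected* if all vertices reach each other. An edge $e$ is *necessary* for the pair $(s,x)$ if $s$ reaches $x$ in $G$ but not in $G-e$.

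Following [3], let $\mathrm{In}(e)$ be the set of vertices that reach an endpoint of $e$ using labels at most $\lambda(e)$. Let $\mathrm{Out}(e)$ be the set of vertices reached from an endpoint of $e$ using labels at least $\lambda(e)$.

A *host* is a complete temporal graph on $n\ge2$ agents together with a set of $k\ge1$ terminals. The original game has $k=n$. Every agent buys a set of edges, which in the local game must be incident to it. All bought edges may be used by everyone in both directions. An agent pays $1$ for each edge it buys and a penalty $C>1$ for each terminal it does not reach.

A strategy profile is a *Nash equilibrium* (NE) if no agent can lower its cost by changing its edges. It is a *greedy equilibrium* (GE) if no agent can do so by adding or removing one edge. Every NE is a GE. The *social cost* is the sum of all costs. The PoA is the largest ratio, over all hosts and their equilibria, between the social cost of the equilibrium and the minimum social cost of the host.

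An agent can always buy a direct edge to a terminal it misses. So in every equilibrium and every optimum, all agents reach all terminals, and no edge is bought twice. The social cost is then the number of edges, and it is at least $n-1$. We use the following known bound.

**Theorem 2.1** ([8] for $k=n$, [9] in general). *Every GE of the local game has at most $\sqrt{6k}\,n+n$ edges.*

Also, the edges of any one label form a forest in a GE, since an edge on a cycle of equal labels is necessary for no pair. Thus a GE of lifetime at most $L$ has at most $L(n-1)$ edges [8, 9].

## 3 Equilibria and Certified Graphs

In this section, we translate the game into a condition on temporal graphs. We then show that one dense example gives lower bounds for all larger numbers of agents and terminals.

**Definition 3.1 (certified).** Let $G$ be a temporal graph in which every vertex reaches every terminal. It is *certified* if each edge $e$ is assigned an *owner* $s_e$ and a terminal $x_e$, its *witness*, such that

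1. $e$ is necessary for $(s_e,x_e)$, and
2. edges with the same owner have distinct witnesses.

It is *locally certified* if, in addition, $s_e$ is always an endpoint of $e$.

**Theorem 3.2.** *A temporal graph is a NE of the global game on some host if and only if it can be certified. The same holds for the local game and local certification.*

We prove the two directions separately.

**Lemma 3.3.** *Let $G$ be certified, and form a host by giving the non-edges of $G$ any labels larger than all labels of $G$. If each edge of $G$ is bought by its owner, the result is a NE of the global game. If $G$ is locally certified, it is also a NE of the local game.*

*Proof.* Suppose an agent drops a set $F$ of its edges and buys a set $F'$ of non-edges of $G$. Buying an edge that someone else owns does not help. Let $R$ be the set that the agent reaches in $G-F$. It misses the $|F|$ witnesses of $F$.

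On a temporal path, all edges of $F'$ come after all edges of $G-F$. So every vertex outside $R$ that the agent now reaches is connected to $R$ by edges of $F'$. There are at most $|F'|$ such vertices. Hence the agent's cost changes by at least $|F'|-|F|+C\max\{0,|F|-|F'|\}\ge0$. ∎

**Lemma 3.4.** *Every NE $G$ can be certified with the buyers as owners.*

*Proof.* Fix an agent $s$ and let $F$ be its set of edges. For $e\in F$, let $X(e)$ be the set of terminals $x$ such that $e$ is necessary for $(s,x)$. Say that $e$ *blocks* $f\in F$ if $f=e$, or if in $G-e$ the agent reaches no endpoint of $f$ by time $\lambda(f)$. We note three facts.

(a) *The edge $e$ blocks at most $|X(e)|$ edges; in particular $X(e)\neq\emptyset$.* No temporal path from $s$ in $G-e$ uses an edge blocked by $e$. So $s$ could drop all these edges and buy direct edges to $X(e)$, and this must not be an improvement.

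(b) *If $e$ blocks $f$, then $X(f)\subseteq X(e)$.* Every temporal path from $s$ that uses $f$ also uses $e$.

(c) *If $x\in X(e)\cap X(f)$ and $e$ precedes $f$ on a temporal path from $s$ to $x$, then $e$ blocks $f$.* Otherwise, $s$ could reach an endpoint of $f$ in time without using $e$, cross $f$ if needed, and follow the rest of the path to $x$.

By (b) and (c), any two of the sets $X(e)$ are disjoint or nested. We verify Hall's condition for them. Let $F'\subseteq F$, and let $X$ be inclusion-maximal among the sets $X(e)$ with $e\in F'$. Fix $x\in X$ and a temporal path from $s$ to $x$. Among the edges $e\in F'$ with $X(e)=X$, choose the first on this path.

By (c), this edge $e$ blocks every $f\in F'$ with $X(f)=X$. If $X(f)\subsetneq X$, then one of $e,f$ blocks the other by (a) and (c), and by (b) it is $e$ that blocks $f$. By (a), at most $|X|$ edges $f\in F'$ have $X(f)\subseteq X$. Summing over the maximal sets, which are disjoint, gives $|F'|\le|\bigcup_{e\in F'}X(e)|$. Hall's theorem yields distinct witnesses. ∎

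Lemmas 3.3 and 3.4 prove Theorem 3.2.

Call a certified graph *extendable* if all its vertices are terminals and it has vertices $u,y$ such that $u$ owns no edge and $u,y$ have distance at least $3$ in the underlying graph.

**Lemma 3.5.** *Let $G_0$ be an extendable certified graph with $n_0$ vertices, $m_0$ edges and lifetime $L_0$. For all $n\ge k\ge n_0$, there is a host with $n$ agents, $k$ terminals and lifetime at most $L_0+4$ that has a NE costing at least $m_0/(2n_0)$ times the optimum. This holds in the global game, and also in the local game if $G_0$ is locally certified.*

*Proof.* Assume that $G_0$ has labels in $[L_0]$, and fix a vertex $v^*\notin\{u,y\}$. Take $c=\lfloor n/n_0\rfloor$ copies of $G_0$, writing $(v,i)$ for the vertex $v$ in copy $i$. Add $n-cn_0$ *spare* vertices. The terminals are the vertices of copy $1$ and any $k-n_0$ others. The graph $G$ has the following edges.

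| Edge | Label | Owner | Witness |
|---|---|---|---|
| $e$ in copy $i$ | $\lambda(e)$ | $(s_e,i)$ | $(x_e,1)$ |
| $\{(v,i),(v,1)\}$ for $i\ge2$ | $L_0+1$ | $(v,i)$ | $(v,1)$ |
| $\{w,(u,1)\}$ for spare $w$ | $0$ | $w$ | $(u,1)$ |
| $\{(v^*,1),w\}$ for spare terminals $w$ | $L_0+2$ | $(v^*,1)$ | $w$ |

Every $(v,i)$ reaches its own copy by time $L_0$, all copies by time $L_0+1$, and then all spare terminals. A spare vertex does the same after moving to $(u,1)$ at time $0$.

A temporal path starting at $(v,i)\ne(u,1)$ uses no edge of label $0$. If it ends in a copy, it therefore visits no spare vertex. It consists of a path in copy $i$ followed by edges that preserve the first coordinate. Since $u$ owns no edge in $G_0$, this shows that the edges in the first two rows are necessary for their pairs.

A spare vertex cannot reach $(u,1)$ after using an edge of label $L_0+2$. The vertex $(v^*,1)$ cannot use an edge of label $0$. This settles the last two rows. Witnesses of the same owner are distinct, because $x_e\neq s_e$ in $G_0$. So $G$ is certified, and locally so if $G_0$ is.

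Give all non-edges the label $L_0+3$. By Lemma 3.3, $G$ is a NE, and it has at least $cm_0\ge nm_0/(2n_0)$ edges. The vertices $(u,1)$ and $(y,1)$ are non-adjacent in $G$ and have no common neighbor. Thus the non-edges of $G$ form a connected spanning graph. A spanning tree of it has a single label, so the optimum is $n-1$. ∎

## 4 Lifted Shifted Matching Graphs

This section settles the local game.

**Theorem 4.1.** *For hosts with $n$ agents, $k$ terminals and lifetime at most $L$, the PoA of the local game is $\Theta(\min\{\sqrt k,L\})$, both for NE and for GE.*

The shifted matching graph of [3, Section 6] has vertices $a_i,b_j$ for $i,j\in\mathbb Z_m$, and the edge $\{a_i,b_j\}$ has label $j-i \bmod m$. In it, $a_i$ reaches $a_{i-1}$ only along two edges with consecutive labels. There are $m-1$ such paths, all with different first edges, but they end in the same vertex. We add a second coordinate that sends them to different vertices.

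**Definition 4.2 (Lifted Shifted Matching Graph).** Let $q\ge5$ be odd and let $\Gamma=\mathbb Z_{q-2}\times\mathbb Z_q$. For $t\in[q-1]$, let $h_t=(1,t)\in\Gamma$. For $I\subseteq[q-1]$, let $h(I)=\sum_{t\in I}h_t$. For $t\in[q]$, let
$$g_t=h_1+\dots+h_{t-1}=\Big(t-1,\tbinom t2\Big).$$
The graph $\mathrm{LSM}(q)$ has vertices $a_z,b_z$ for $z\in\Gamma$. For each $z\in\Gamma$ and $t\in[q]$, it has the edge $\{a_z,b_{z+g_t}\}$ with label $t$.

In the first coordinate, this is the shifted matching graph with $m=q-2$, run for two extra steps. The extra steps make the graph temporally connected without creating a second route to any witness. Both properties come from the following fact.

**Lemma 4.3.** *Every element of $\Gamma$ equals $h(I)$ for some $I\subseteq[q-1]$. Moreover, $h(I)=0$ only for $I=\emptyset$, and $h(I)=h_t$ only for $I=\{t\}$.*

*Proof.* The first coordinate of $h(I)$ is $|I| \bmod (q-2)$. Since $q$ is odd, $1+\dots+(q-1)\equiv0\pmod q$.

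The first coordinate is $0$ exactly when $|I|\in\{0,q-2\}$. The empty set gives $(0,0)$, and $[q-1]\setminus\{t\}$ gives $(0,-t)$. The first coordinate is $1$ exactly when $|I|\in\{1,q-1\}$. The set $\{t\}$ gives $(1,t)$, and the full set gives $(1,0)$. So every element with first coordinate $0$ or $1$ has exactly one representation.

For $2\le j\le q-3$, the sums of the $j$-element subsets of $[q-1]$ form an interval of integers. Its size is $j(q-1-j)+1\ge2(q-3)+1\ge q$, so it contains every residue modulo $q$. ∎

For $t<t'$, the lemma gives $g_{t'}-g_t=h(\{t,\dots,t'-1\})\neq0$. So no pair of vertices receives two labels, and $\mathrm{LSM}(q)$ is a simple $q$-regular graph.

Each label class is a perfect matching. Hence labels increase strictly along every temporal path. Conversely, every start vertex and every sequence $t_1<\dots<t_\ell$ in $[q]$ determine a temporal walk. To such a sequence we associate the set
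$$I=\{t\in[q-1] : \text{an odd number of the } t_j \text{ are at most } t\}.$$

**Lemma 4.4.** *Every $I\subseteq[q-1]$ is associated with exactly one sequence of even length and exactly one of odd length. The corresponding walks end as follows.*

| Start | Even length | Odd length |
|---|---|---|
| $a_z$ | $a_{z-h(I)}$ | $b_{z+g_q-h(I)}$ |
| $b_z$ | $b_{z+h(I)}$ | $a_{z-g_q+h(I)}$ |

*Proof.* A label $t<q$ occurs in the sequence if and only if exactly one of $t-1$ and $t$ lies in $I$. The parity of the length then decides whether $q$ occurs.

The walk from $a_z$ changes the index by $g_{t_1}-g_{t_2}+g_{t_3}-\cdots$. For even length, $I$ is the union of the intervals $[t_1,t_2),[t_3,t_4),\dots$, so this change is $-h(I)$. For odd length, the last interval is $[t_\ell,q)$, and the change is $g_q-h(I)$. Starting from $b_z$ reverses all signs. ∎

**Lemma 4.5.** *With all vertices as terminals, $\mathrm{LSM}(q)$ can be locally certified so that it is extendable.*

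*Proof.* By Lemmas 4.3 and 4.4, the graph is temporally connected. Let each $a_z$ own its $q$ incident edges.

For $t<q$, the edge of label $t$ gets the witness $a_{z-h_t}$. A temporal path from $a_z$ to this vertex has even length and satisfies $h(I)=h_t$. So $I=\{t\}$, and the labels of the path are $t,t+1$. In particular, the path starts with the edge in question.

The edge of label $q$ gets the witness $b_{z+g_q}$. A temporal path to this vertex has odd length and satisfies $h(I)=0$. So $I=\emptyset$, and the path is this single edge.

The $q$ witnesses are distinct. Finally, $b_0$ owns no edge. Since $|\Gamma|>q$, some $a_z$ is not adjacent to $b_0$, and their distance is at least $3$ because the graph is bipartite. ∎

We can now prove the main theorem.

*Proof of Theorem 4.1.* The upper bounds were recalled in Section 2. For the lower bound, we may assume $k\ge50$ and $L\ge9$, since otherwise $\min\{\sqrt k,L\}$ is bounded by a constant. Let $q\ge5$ be the largest odd integer with $2q^2\le k$ and $q+4\le L$.

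The graph $\mathrm{LSM}(q)$ has $n_0=2q(q-2)\le k$ vertices, $qn_0/2$ edges and lifetime $q$. By Lemmas 4.5 and 3.5, the PoA for NE is at least $q/4\in\Omega(\min\{\sqrt k,L\})$. Every NE is a GE, so the same bound holds for GE. ∎

**Remark 4.6.** For $n=k=2q(q-2)$, we can apply Lemma 3.3 to $\mathrm{LSM}(q)$ directly. Giving all non-edges one late label yields a ratio above $q/2>\sqrt{n/8}$.

The order of magnitude does not depend on equal labels. Breaking ties within the matchings changes no temporal path, and Lemma 3.3 allows distinct labels on the non-edges. Every temporal clique has a spanner with at most $7n$ edges [5]. So the ratio is still at least $q/14$ on a host with pairwise distinct labels, where strict and non-strict temporal paths coincide.

## 5 Iterated Product Graphs

In the global game, an agent may own edges far from itself. We show that this allows almost quadratically many edges.

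**Theorem 5.1.** *For all $n\ge k\ge 2$, the PoA of the global game for NE is at least $k\cdot e^{-\mathcal O(\log^{2/3}k)}$.*

In the product graphs of [3, Section 7], labels are pairs in lexicographic order. If the first and last edge of a temporal path have the same outer label, then the path behaves like a path of the inner graph. We nest this structure $r$ times and use a progression-free set to force the outer labels to agree.

Fix integers $p\ge3$ and $r\ge1$. By Behrend's theorem [7], applied to the integers in $[1,p/2)$, there is a set $D\subseteq\mathbb Z_p$ with $|D|\ge p\,e^{-\mathcal O(\sqrt{\log p})}$ such that
$$b+b'=2d \text{ with } b,b',d\in D \quad\Longrightarrow\quad b=b'=d. \tag{1}$$
In particular, doubling is injective on $D$.

A *word* is a sequence $\omega=(d_1,\dots,d_i)\in D^i$ with $i\le r$. The words form a tree under the prefix order. Fix a depth-first traversal of this tree, in which every entry into a word and every exit from a word takes its own time step. Let $\delta_i$ be the $i$-th unit vector of $\mathbb Z_p^r$, and set
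$$\theta(d_1,\dots,d_i)=\sum_{j=1}^{i-1}d_j\,\delta_{j+1}.$$

**Definition 5.2 (core).** The *core* has layers $U_0,\dots,U_r$ and $U'_0,\dots,U'_r$, where $U_r=U'_r$ and the layers are otherwise disjoint. The vertices of $U_i$ and $U_i'$ have *depth* $i$. A layer of depth $i\ge1$ has one vertex for each *position* $z\in\mathbb Z_p^r$ and each *tag* $d\in D$. The layers $U_0$ and $U_0'$ have one untagged vertex for each position $z$, called the *source* $s_z$ and the *target* $x_z$, respectively.

For each word $\omega=(d_1,\dots,d_i)$ with $i\ge1$ and each $z\in\mathbb Z_p^r$, there are two edges.

- An *opening edge* of $\omega$ joins position $z$ in $U_{i-1}$ to position $z+d_i\delta_i+\theta(\omega)$ in $U_i$. Its label is the time at which the traversal enters $\omega$.
- A *closing edge* of $\omega$ joins position $z$ in $U'_i$ to position $z+d_i\delta_i-\theta(\omega)$ in $U'_{i-1}$. Its label is the time at which the traversal leaves $\omega$.

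In both cases, the endpoint of depth $i$ has tag $d_i$. For $i\ge 2$, the other endpoint has tag $d_{i-1}$.

The endpoints of an edge determine $i$, $d_i$ and $\theta(\omega)$, and hence $\omega$. So the core is simple. Each label class is a matching. The core has $\mathcal O(rp^{r+1})$ vertices and at least $p^r|D|^r$ edges.

For $z\in\mathbb Z_p^r$ and $\omega\in D^r$, define the *canonical path* $P(z,\omega)$ as follows. It starts at $s_z$, takes opening edges of the non-empty prefixes of $\omega$ in order of increasing length, and then takes closing edges of these prefixes in order of decreasing length. It is temporal and has $2r$ edges. The $\theta$-terms cancel, so it ends at $x_{z+2\omega}$. By translation symmetry, every edge of the core lies on a canonical path.

**Lemma 5.3.** *The path $P(z,\omega)$ is the only temporal path from $s_z$ to $x_{z+2\omega}$ in the core.*

*Proof.* Let $\omega=(d_1,\dots,d_r)$, and let $P$ be such a path. We show by induction on $i$ that $P$ has the same first $i$ edges and the same last $i$ edges as $P(z,\omega)$, and that its other edges belong to words that properly extend $(d_1,\dots,d_i)$. This is trivial for $i=0$, and for $i=r$ it is the claim.

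Assume the statement for $i-1$. Write $\omega'=(d_1,\dots,d_{i-1})$, and let $Q$ be the remaining middle part of $P$. It runs from $U_{i-1}$ to $U'_{i-1}$. For the rest of the proof, consider only edges of words that properly extend $\omega'$.

Let $v\in U_i$ have tag $b$. All edges at $v$ belong to $\omega' b$ or its extensions. So the opening edge of $\omega' b$ is strictly the earliest edge at $v$, and it is the only edge from $v$ to $U_{i-1}$. Hence $Q$ cannot return to $U_{i-1}$. Symmetrically, the only edge from a vertex of $U'_i$ to $U'_{i-1}$ is strictly its latest edge, so $Q$ cannot leave $U'_{i-1}$.

It follows that $Q$ starts with an opening edge of some word $\omega'b$ and ends with a closing edge of some word $\omega'b'$. All its other edges belong to words of length greater than $i$.

Set $d_0=0$. For a vertex $v$, define
$$\kappa(v)=(i\text{-th coordinate of the position of }v)-\mathrm{depth}(v)\cdot d_{i-1}\in\mathbb Z_p .$$
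For every word properly extending $\omega'$, the $i$-th coordinate of its $\theta$-value is $d_{i-1}$. Therefore edges of words longer than $i$ preserve $\kappa$, while the first and last edge of $Q$ increase it by $b$ and $b'$. The canonical path between the same two vertices increases $\kappa$ by $2d_i$. Thus $b+b'=2d_i$, and (1) gives $b=b'=d_i$.

So the first and last edge of $Q$ are the canonical ones. Since label classes are matchings, the other edges of $Q$ have labels strictly between the entry into $\omega'd_i$ and the exit from it. They therefore belong to proper extensions of $\omega'd_i$. ∎

Next we connect all remaining pairs without creating alternatives to the canonical paths. The second step of the proof is the early/late embedding of bi-cliques into cliques from [3, Section 3].

**Lemma 5.4.** *There is a temporally connected graph $H$ that contains the core and has the following properties.*

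1. *It has $\mathcal O(rp^{r+1})$ vertices and $\mathcal O(rp^{r+1})$ edges outside the core.*
2. *Every edge is necessary for some pair.*
3. *Each canonical path is the only temporal path between its endpoints.*
4. *No two sources are adjacent.*

*Proof.* For every $i\in[r]$ and all $\alpha,\beta\in\mathbb Z_p$ with $\beta-\alpha\notin 2D$, where $2D=\{2d:d\in D\}$, add a *hub*. Join every source $s_z$ with $z_i=\alpha$ to this hub through a new vertex, by two edges with labels $1,2$ in this order. Join the hub to every target $x_z$ with $z_i=\beta$ through a new vertex, by two edges with labels $3,4$ in this order. This adds $\mathcal O(rp^{r+1})$ vertices and edges. Now each source reaches each target, either by a canonical path or through a hub.

For every neighbor of a source, the edge to that source is strictly its earliest edge. For every neighbor of a target, the edge to that target is strictly its latest edge. So a temporal path from a source to a target has no source or target as an inner vertex. It therefore stays in the core or in the gadget of one hub. No hub is joined to both $s_z$ and $x_{z+2\omega}$ for $\omega\in D^r$. By Lemma 5.3, the canonical paths are still unique.

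Now add two vertices $v^-$ and $v^+$, an *early* label below all others, and a *late* label above all others. With early edges, join $v^-$ to all old vertices except the sources, and join $v^+$ to one target. With late edges, join $v^+$ to $v^-$ and to all old vertices except the targets.

All non-sources are connected by early edges, and all non-targets are connected by late edges. The vertex $v^+$ lies in both groups. Together with the source–target paths, this makes the graph temporally connected. Sources have no early edges and targets have no late edges, so there is no new temporal path from a source to a target.

Let $H$ be a minimal temporally connected spanning subgraph. It contains the core, because every core edge lies on a canonical path. ∎

It remains to find owners. One canonical path has $2r$ edges but provides only one witness, so we share its edges among $2r$ new agents.

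**Lemma 5.5.** *There is an extendable certified graph with $\mathcal O(rp^{r+1})$ vertices and at least $p^r|D|^r$ edges.*

*Proof.* We partition the edges of $H$ into classes. Each class has a *root*, and its edges have distinct witnesses such that every edge is necessary for the pair formed by the root and its witness.

- For each core edge, choose a canonical path $P(z,\omega)$ that contains it. If it is the $j$-th edge of this path, put it into the class $(z,j)$, which has root $s_z$, and give it the witness $x_{z+2\omega}$. Different edges of a class come from different words $\omega$, so their witnesses differ.
- Each other edge forms its own class. Its root and witness are a pair for which it is necessary.
- For each vertex of $H$, add an empty class rooted at that vertex.

There are $M\in\mathcal O(rp^{r+1})$ classes. Let $\rho_1,\dots,\rho_M$ be their roots. Fix three distinct sources $\sigma_0,\sigma_1,\sigma_2$, and number the classes so that $\rho_1=\sigma_1$ and $\rho_2=\sigma_2$.

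Add new vertices $w_1,\dots,w_M$. Join each $w_j$ to $\rho_j$, using one label below all labels of $H$. Join $w_1$ to all other $w_j$, using one label above all labels of $H$. The result is temporally connected, since every vertex of $H$ is a root. All vertices are terminals.

Let $w_j$ own the edges of class $j$ with their witnesses. Let it also own $\{w_j,\rho_j\}$, with witness $\rho_j$. A temporal path from $w_j$ to a vertex of $H$ cannot use the largest label. So it starts with $\{w_j,\rho_j\}$ and then stays in $H$. Hence all these edges are necessary for their pairs, and their witnesses are distinct.

For $j\ge2$, give $\{w_1,w_j\}$ the witness $w_j$, and let it be owned by one of $\sigma_1,\sigma_2$ that differs from $\rho_j$. The edges of the smallest label form disjoint stars centered at the roots, so this owner cannot use $\{\rho_j,w_j\}$. Thus $\{w_1,w_j\}$ is necessary for its pair.

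The graph is therefore certified. The vertex $\sigma_0$ owns no edge. It is adjacent neither to $w_2$ nor to the two neighbors $\sigma_2,w_1$ of $w_2$. So the graph is extendable. ∎

*Proof of Theorem 5.1.* We may assume that $k$ is large. Let $c$ be a constant such that the graph of Lemma 5.5 has at most $c\,rp^{r+1}$ vertices. Put $\ell=\ln k$ and $p=\lceil e^{\ell^{2/3}}\rceil$. Let $r\ge1$ be the largest integer with $c\,rp^{r+1}\le k$. Then $r\le\ell^{1/3}$, and maximality gives $p^{r-1}>k/(c(r+1)p^3)$. By Lemma 3.5, the PoA is at least
$$\frac{p^r|D|^r}{2c\,rp^{r+1}}\;\ge\;\frac{p^{r-1}}{2cr}\,e^{-\mathcal O(r\sqrt{\log p})}\;\ge\;k\cdot e^{-\mathcal O(\ell^{2/3})}. \qquad ∎$$

## 6 Pivot-Edges in Dense Equilibria

We finally show that, when all agents are terminals, the loss in Theorem 5.1 cannot be reduced to a constant factor.

**Theorem 6.1.** *For $k=n$, every NE of the global game has $o(n^2)$ edges. Hence the PoA for NE is $o(n)$.*

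By Lemma 3.4, it suffices to consider a certified graph $G$. Let $\mathcal P=\{(s_e,x_e):e\in E\}$. The map $e\mapsto(s_e,x_e)$ is a bijection from $E$ to $\mathcal P$.

The observation behind pivot-edges in [3, Section 5] is that linearly many edges suffice to connect $\mathrm{In}(e)$ to $\mathrm{Out}(e)$. This limits the number of pairs of $\mathcal P$ that can be routed through one edge.

**Lemma 6.2.** *For every edge $e$, we have $|\mathcal P\cap(\mathrm{In}(e)\times\mathrm{Out}(e))|\le2n$.*

*Proof.* Let $a$ be an endpoint of $e$. Since $e$ can be crossed at time $\lambda(e)$, the set $\mathrm{Out}(e)$ consists of the vertices that $a$ reaches using labels at least $\lambda(e)$. There is a single tree containing such a path to each of them, namely a foremost tree [20]. Reversing time gives a tree in which all of $\mathrm{In}(e)$ reaches $a$ by time $\lambda(e)$.

In the union of the two trees, every vertex of $\mathrm{In}(e)$ reaches every vertex of $\mathrm{Out}(e)$. So the union contains every edge $f$ with $(s_f,x_f)\in\mathrm{In}(e)\times\mathrm{Out}(e)$. It has at most $2n$ edges. ∎

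For each edge $e$, fix a temporal path $P_e$ from $s_e$ to $x_e$. Orient $e$ from its *tail* to its *head* in the direction in which $P_e$ traverses it.

**Lemma 6.3.** *Edges with the same head have distinct owners. Edges with the same tail have distinct witnesses.*

*Proof.* Let $e\ne f$ have the same head $b$ and the same owner, with $\lambda(f)\le\lambda(e)$. Follow $P_f$ up to $b$, and then follow $P_e$. This is a temporal walk from $s_e$ to $x_e$ that avoids $e$, a contradiction.

Now let $e\ne f$ have the same tail $a$ and the same witness, with $\lambda(e)\le\lambda(f)$. Following $P_e$ up to $a$ and then $P_f$ gives the same contradiction. ∎

We use Szemerédi's regularity lemma [19] in its standard bipartite form (see [12, 15]). A pair of vertex sets $(S,X)$ is *$\eta$-regular* if all $S'\subseteq S$ and $X'\subseteq X$ with $|S'|\ge\eta|S|$ and $|X'|\ge\eta|X|$ span an edge density within $\eta$ of the density of $(S,X)$. The lemma states that for every $\eta>0$ there is an $M$ with the following property. In every large bipartite graph with $n$ vertices per side, both sides can be split into $m\le M$ parts, with sizes differing by at most one, so that all but $\eta m^2$ pairs of parts are $\eta$-regular.

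*Proof of Theorem 6.1.* Fix $\eta>0$, and suppose that $|E|\ge10\eta n^2$ with $n$ large. View $\mathcal P$ as a bipartite graph between two copies of $V$. Let $S_1,\dots,S_m$ and $X_1,\dots,X_m$ be a regular partition as above. Mark the following edges of $G$, breaking ties arbitrarily.

1. All edges $e$ such that $(s_e,x_e)$ lies in a pair of parts that is not $\eta$-regular or has density below $2\eta$.
2. For every vertex $b$ and every $i$, the $\lceil\eta|S_i|\rceil$ earliest edges with head $b$ and owner in $S_i$, or all such edges if there are fewer.
3. For every vertex $a$ and every $j$, the $\lceil\eta|X_j|\rceil$ latest edges with tail $a$ and witness in $X_j$, or all such edges if there are fewer.

Rule 1 marks at most $\eta m^2\lceil n/m\rceil^2+2\eta n^2\le6\eta n^2$ edges. Rules 2 and 3 each mark at most $\eta n^2+Mn$ edges. So for large $n$, some edge $e$ is unmarked. Let it have tail $a$, head $b$, owner in $S_i$ and witness in $X_j$.

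The edges marked by rule 2 for $b$ and $i$ have labels at most $\lambda(e)$. By Lemma 6.3, their owners form a set $S'\subseteq S_i\cap\mathrm{In}(e)$ of size at least $\eta|S_i|$. Likewise, rule 3 yields a set $X'\subseteq X_j\cap\mathrm{Out}(e)$ of size at least $\eta|X_j|$.

The pair $(S_i,X_j)$ is $\eta$-regular and has density at least $2\eta$. Therefore
$$|\mathcal P\cap(S'\times X')|\ge\eta\,|S'|\,|X'|\ge\eta^3\lfloor n/M\rfloor^2>2n$$
for large $n$. This contradicts Lemma 6.2. Since $\eta$ was arbitrary, $|E|\in o(n^2)$. The optimum is at least $n-1$, so the PoA is $o(n)$. ∎

## 7 Conclusion

We determined the Price of Anarchy of the local temporal network creation game up to a constant factor, for all numbers of agents and terminals and all lifetimes. Although every temporal clique has a spanner of linear size, selfish agents can settle on one with $\Theta(n^{3/2})$ edges.

For the global game, we determined the exponent but not the exact order of growth, which for $k=n$ lies between $n\cdot e^{-\mathcal O(\log^{2/3}n)}$ and $o(n)$. The two bounds rest on Behrend's construction and on the regularity lemma, so the remaining gap resembles the one in the Ruzsa–Szemerédi problem. We also do not know whether the bound $o(k)$ holds when $n$ is much larger than $k$. Finally, our results do not address whether every host has a Nash equilibrium, which is the other main question of [8].

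## References

[1] A. Abboud and G. Bodwin. The 4/3 additive spanner exponent is tight. *J. ACM* 64(4), 2017.

[2] N. Alon. Testing subgraphs in large graphs. *Random Structures & Algorithms* 21, 2002.

[3] S. Angrick, B. Bals, T. Friedrich, H. Gawendowicz, N. Hastrich, N. Klodt, P. Lenzner, J. Schmidt, G. Skretas, and A. Wells. How to reduce temporal cliques to find sparse spanners. arXiv:2402.13624, 2024.

[4] K. Axiotis and D. Fotakis. On the size and the approximability of minimum temporally connected subgraphs. ICALP 2016.

[5] J. Baligács. Temporal cliques admit linear spanners. arXiv:2606.05156, 2026.

[6] J. Baligács, D. Bilò, V. Blažej, M. Dumas, and A. Zych-Pawlewicz. Almost linear 3-spanners of temporal cliques. arXiv:2609.02851, 2026.

[7] F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32, 1946.

[8] D. Bilò, S. Cohen, T. Friedrich, H. Gawendowicz, N. Klodt, P. Lenzner, and G. Skretas. Temporal network creation games. IJCAI 2023, 2511–2519. arXiv:2305.07494.

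[9] D. Bilò, S. Cohen, T. Friedrich, H. Gawendowicz, N. Klodt, P. Lenzner, and G. Skretas. Temporal network creation games: The impact of non-locality and terminals. arXiv:2411.03973, 2024.

[10] B.-M. Bui-Xuan, N.-M. Nguyen, M. Setbel, S. Tixeuil, and Y. Yamauchi. The price of universal temporal reachability. arXiv:2603.15176, 2026.

[11] A. Casteigts, J. G. Peters, and J. Schoeters. Temporal cliques admit sparse spanners. *J. Comput. Syst. Sci.* 121, 2021.

[12] D. Conlon and J. Fox. Graph removal lemmas. In *Surveys in Combinatorics 2013*. Cambridge University Press.

[13] H. Gawendowicz, N. Klodt, A. Morgensterns, and G. Skretas. Temporal network creation games: The impact of flexible labels. arXiv:2603.06406, 2026.

[14] W. Hesse. Directed graphs requiring large numbers of shortcuts. SODA 2003.

[15] J. Komlós and M. Simonovits. Szemerédi's regularity lemma and its applications in graph theory. In *Combinatorics, Paul Erdős is Eighty*, Vol. 2, 1996.

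[16] D. Kempe, J. Kleinberg, and A. Kumar. Connectivity and inference problems for temporal networks. *J. Comput. Syst. Sci.* 64(4), 2002.

[17] W. Knödel. New gossips and telephones. *Discrete Mathematics* 13, 1975.

[18] I. Z. Ruzsa and E. Szemerédi. Triple systems with no six points carrying three triangles. In *Combinatorics (Keszthely, 1976)*, 1978.

[19] E. Szemerédi. Regular partitions of graphs. In *Problèmes combinatoires et théorie des graphes*, 1978.

[20] B. Bui-Xuan, A. Ferreira, and A. Jarry. Computing shortest, fastest, and foremost journeys in dynamic networks. *Int. J. Found. Comput. Sci.* 14(2), 2003.
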